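\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmargin=2.8cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\gamma^{\text{\tiny{ID}}}}

\title{Identifying codes in graphs of bounded clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph is a dominating set that meets all closed neighbourhoods in distinct sets. It may have to contain almost every vertex. We show that twins and large cliques are the only reasons for this: every twin-free graph of order $n$ and clique number $\omega$ without isolated vertices has an identifying code of size at most $n-\frac{n}{2\omega}$. This is tight for every $\omega\geq 2$, and it is a special case of a bound for all graphs that have an identifying code. For connected twin-free triangle-free graphs of order at least~$5$, other than the $7$-cycle, we prove the tight bound $\frac{2n}{3}$.
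\end{abstract}

\section{Introduction}

Suppose that sensors are placed on some vertices of a network, and that each sensor reports a fault occurring at its own vertex or at a neighbour. The sensors form an identifying code if their reports always reveal both the presence and the position of a single fault. This notion is due to Karpovsky, Chakrabarty and Levitin~\cite{KCL98}.

Half of the vertices are enough to dominate a graph without isolated vertices, but no fixed proportion smaller than one is enough for an identifying code. Balbuena, Foucaud and Hansberg~\cite{BFH15} obtained the proportion $\frac57$ by excluding leaves, triangles and $4$-cycles. In this paper we show that it suffices to exclude twins and large cliques, and we determine the best possible proportion for each value of the clique number.

\medskip
\noindent\emph{Definitions.} Graphs are finite and simple. We write $n$ for the order, $\Delta$ for the maximum degree, and $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. A vertex $x$ \emph{dominates} the vertices of $N[x]$, and it \emph{separates} two vertices if it dominates exactly one of them. The \emph{trace} of $v$ on a set $C$ is $N[v]\cap C$. Symmetric difference is denoted by $\ominus$.

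\begin{definition}[\cite{KCL98,S88}]
A set $C\subseteq V(G)$ is an \emph{identifying code} of $G$ if the vertices of $G$ have nonempty and pairwise distinct traces on $C$. It is \emph{locating-dominating} if this holds for the vertices outside $C$. The smallest size of an identifying code is denoted by $\M(G)$.
\end{definition}

Distinct vertices $u,v$ are \emph{closed twins} if $N[u]=N[v]$, and \emph{open twins} if $N(u)=N(v)$. The graphs that have an identifying code, called \emph{identifiable}, are those without closed twins. A graph is \emph{twin-free} if it has no twins of either kind. Equivalently, for any two vertices there is a third one adjacent to exactly one of them.

Let $\rho(G)$ be the number of distinct nonempty open neighbourhoods in $G$. Thus $\rho(G)=n$ if $G$ is twin-free and has no isolated vertex. An identifying code contains every isolated vertex and at least one of any two open twins, which gives the following.

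\begin{observation}\label{obs:lower}
Every identifiable graph $G$ satisfies $\M(G)\geq n-\rho(G)$.
\end{observation}

\noindent\emph{Related work.} An identifiable graph with at least one edge has $\M(G)\leq n-1$~\cite{GM07}. The graphs attaining this bound were determined in~\cite{FGKNPV11}, and infinitely many of them are twin-free. Much of the later work bounds the difference $n-\M(G)$ in terms of the maximum degree. Foucaud, Klasing, Kosowski and Raspaud~\cite{FKKR12} conjectured that it is at least $\frac n\Delta-O(1)$ for connected graphs, and Chakraborty, Foucaud, Henning and Lehtil\"a~\cite{CFHL26} proved this in the triangle-free case. Foucaud and Perarnau~\cite{FP12} showed that it is $\Omega(n/\Delta)$ when the clique number is bounded. For twin-free triangle-free graphs, the lower bound $\Omega(n\log\Delta/\Delta)$ was given in~\cite{FKKR12}.

Bounds that do not deteriorate as $\Delta$ grows are known for some subclasses of the triangle-free graphs. The bound $\M(G)\leq\frac{5n}{7}$ of~\cite{BFH15} holds for girth at least~$5$ and minimum degree at least~$2$. Foucaud and Lehtil\"a~\cite{FL22} extended it to $\frac{5n+2\ell}{7}$ when there are $\ell$ leaves. They also proved the tight bound $\frac{2n}{3}$ for connected twin-free bipartite graphs of order at least~$5$. To our knowledge, no bound $cn$ with $c<1$ has been published even for the class of all twin-free triangle-free graphs. We therefore consider the following question.

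\begin{question}\label{q:main}
Does a twin-free graph of bounded clique number always have an identifying code that omits a constant proportion of its vertices? If so, what is the best proportion?
\end{question}

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.4}
\scalebox{0.92}{
\begin{tabular}{c||c||c|c}
 & \textbf{All graphs} & \multicolumn{2}{c}{\textbf{Large connected graphs}}\\
 & tight upper bound & examples & upper bound\\
\hline\hline
triangle-free & $\frac34$ (Thm.~\ref{thm:main}) & $\frac23$ \cite{FL22} & $\frac23$ (Thm.~\ref{thm:tf})\\
\hline
clique number $\omega\geq3$ & $1-\frac1{2\omega}$ (Thm.~\ref{thm:main}) & $1-\frac1{2\omega-2}-\epsilon$ (Prop.~\ref{prop:conn}) & $1-\frac1{2\omega}$\\
\hline
planar & $\frac78$ (Cor.~\ref{cor:classes}) & $\frac56-\epsilon$ (Prop.~\ref{prop:conn}) & $\frac78$
\end{tabular}}
\caption{The ratio $\M(G)/n$ for twin-free graphs without isolated vertices.}
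\label{tab:bounds}
\end{table}

\noindent\emph{Our results and structure of the paper.} Our main result, Theorem~\ref{thm:main}, answers Question~\ref{q:main}. Together with Observation~\ref{obs:lower}, it states that every identifiable graph of clique number $\omega$ satisfies
\[
\frac{\rho(G)}{2\omega}\;\leq\; n-\M(G)\;\leq\;\rho(G).
\]
In Theorem~\ref{thm:tf}, we extend the bound $\frac{2n}{3}$ of~\cite{FL22} from bipartite to triangle-free graphs, with $C_7$ as the only new exception. This also implies the bound $\frac{5n}{7}$ of~\cite{BFH15}. Both theorems are proved in Section~\ref{sec:UB}. Section~\ref{sec:cons} shows that they are tight, and Section~\ref{sec:conclu} lists open problems. Table~\ref{tab:bounds} collects the resulting ratios.

The first proof starts from the forest that appears in the proof of Bondy's theorem~\cite{B72}. Related auxiliary graphs have been used for identifying codes in~\cite{FP12,JLM26}. We determine the structure of the code inside each tree of this forest, and show that for a suitably chosen code the trees are small on average. The second proof starts from a maximal set that defines many neighbourhood classes, an idea used for locating sets in~\cite{FH16,FHLS16,GGM14}.

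\section{Upper bounds using witness forests and neighbourhood classes}\label{sec:UB}

We first develop the tools for the main theorem.

\subsection{Preliminary lemmas and definitions}\label{sec:prelim}

In this subsection and the next, $G$ is an identifiable graph of order $n$ and clique number at most $\omega$, where $\omega\geq2$, and $C$ is a minimum identifying code of $G$. Let $G^+$ be obtained from $G$ by adding an isolated vertex $o$. Put $C^+=C\cup\{o\}$ and $I(v)=N[v]\cap C$. A subset of $V(G)$ is an identifying code exactly when it separates all pairs of vertices of $G^+$.

\begin{definition}\label{def:forest}
A \emph{witness} of $x\in C$ is a pair $\{u,v\}\subseteq V(G^+)$ with $I(u)\ominus I(v)=\{x\}$. Every $x\in C$ has a witness, since $C\setminus\{x\}$ is not an identifying code. Choose one witness $e_x$ for each $x\in C$, taking $x\notin e_x$ whenever this is possible. The \emph{witness forest} $\Phi$ has vertex set $V(G^+)$ and edges $e_x$, $x\in C$.
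\end{definition}

The components of $\Phi$ will be called \emph{trees}. The words adjacent, neighbour and clique always refer to $G^+$, and never to $\Phi$.

\begin{lemma}\label{lem:forest}
The graph $\Phi$ is a forest with $n-|C|+1$ trees. Every tree $T$ has the following properties.\\
(i) A vertex $x\in C$ separates two vertices of $T$ if and only if $e_x$ lies on the path joining them in $T$. So $x$ dominates all or none of $T$ if $e_x\notin E(T)$, and otherwise the vertices of $T$ that it dominates form one component of $T-e_x$.\\
(ii) The vertices of $T$ have at most $k+1$ distinct traces on any $k$-subset of $C$.
\end{lemma}
\begin{proof}
Along a trail of $\Phi$ from $u$ to $v$, the set $I(u)\ominus I(v)$ consists of those $x$ for which $e_x$ is used. Hence $\Phi$ has no cycle and (i) holds. The number of trees follows, as $\Phi$ has $n+1$ vertices and $|C|$ edges. Deleting at most $k$ edges from $T$ leaves at most $k+1$ components, so (i) implies (ii).
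\end{proof}

\begin{definition}
The \emph{core} of a tree $T$ is $K(T)=V(T)\cap C^+$. The tree is \emph{void} if its core is empty. It is \emph{sparse} if its core contains $o$ or three pairwise non-adjacent vertices. Otherwise it is \emph{dense}.

A tree $T$ is \emph{closed} if $e_x\in E(T)$ for all $x\in V(T)\cap C$. A \emph{satellite} of a closed tree $T$ is another tree containing a vertex of $C$ that separates two vertices of $K(T)$.
\end{definition}

\begin{lemma}\label{lem:structure}
(i) The core of a dense tree is the union of two cliques.\\
(ii) If $T$ is sparse, then no two non-adjacent vertices of $K(T)$ have a common neighbour in $V(T)$. In particular, every component of $G^+[K(T)]$ is a clique. Moreover, $T$ is closed.
\end{lemma}
\begin{proof}
(i) The complement of $G[K(T)]$ has no triangle. If it is not bipartite, it has an induced cycle $v_0v_1\ldots v_{m-1}$ with $m\geq5$. Then $v_0,v_1,v_3,v_{m-1}$ have four distinct traces on $\{v_0,v_2\}$, contrary to Lemma~\ref{lem:forest}(ii).

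(ii) If non-adjacent vertices $x,y\in K(T)$ have a common neighbour in $V(T)$, then $x,y\in C$ and all three nonempty traces on $\{x,y\}$ occur in $T$. By Lemma~\ref{lem:forest}(ii), $\{x,y\}$ dominates $V(T)$. This is impossible if $o\in V(T)$. Otherwise, let $a_1,a_2,a_3\in K(T)$ be pairwise non-adjacent. No two of them dominate the third, so no two of them have a common neighbour in $V(T)$. Thus each of $x,y$ dominates at most one $a_i$, and again $\{x,y\}$ does not dominate $V(T)$. This proves the first two assertions.

It follows that each $x\in V(T)\cap C$ dominates itself but not all of $T$. Hence $e_x\in E(T)$.
\end{proof}

\begin{lemma}\label{lem:satellite}
Let $T'$ be a satellite of $T$. All vertices of $T'$ have the same neighbours in $K(T)$. Moreover, $K(T')$ is a clique of size at most $\omega-1$ contained in $C$, and $e_f\in E(T)$ for all $f\in K(T')$. In particular, $T'$ is dense and is a satellite of no other tree.
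\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:forest}(i), since $T$ is closed. By the definition of a satellite, this common set of neighbours is a nonempty proper subset of $K(T)$. So $o\notin V(T')$, and $e_f\in E(T)$ for every $f\in K(T')$. Each such $f$ dominates itself, and therefore all of $T'$. Thus $K(T')$ is a clique, and it extends to a larger clique by a vertex of $K(T)$.
\end{proof}

A dense core has at most $2\omega$ vertices. The next lemma deals with the case of equality.

\begin{lemma}\label{lem:dense}
A dense tree $T$ with $|K(T)|=2\omega$ is closed and has a satellite.
\end{lemma}
\begin{proof}
The core $K=K(T)$ is the disjoint union of two cliques $Q_1,Q_2$ of size $\omega$. No vertex dominates all of $K$, as there is no clique of size $\omega+1$. Hence $T$ is closed. In particular $T$ has at least $2\omega$ edges, so it has a vertex $w\notin K$.

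Suppose that $T$ has no satellite. Then the sets $N[x]\cap K$, $x\in K$, are pairwise distinct. The vertex $w$ has non-neighbours $a\in Q_1$ and $b\in Q_2$. Its trace on $\{a,b\}$ is empty, so by Lemma~\ref{lem:forest}(ii) the sets $N[a]\cap K$ and $N[b]\cap K$ are nested or disjoint. They contain $Q_1$ and $Q_2$ respectively, and neither equals $K$. They are therefore disjoint, and equal to $Q_1$ and $Q_2$. This holds for every choice of $a$ and $b$, so $a$ and $b$ are the only non-neighbours of $w$ in $K$.

Any two vertices of $Q_1$ both dominate $a$, and neither dominates $b$. By Lemma~\ref{lem:forest}(ii), the $\omega$ distinct sets $Q_2\setminus N(x)$, $x\in Q_1$, form a chain. They all contain $b$ and $|Q_2|=\omega$, so the smallest is $\{b\}$. Let it correspond to $c\in Q_1$. Since $\omega\geq2$, we have $c\neq a$. Now $(Q_2\setminus\{b\})\cup\{c,w\}$ is a clique of size $\omega+1$, a contradiction.
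\end{proof}

Two vertices $u,v\in C^+$ are \emph{$C$-twins} if $N(u)\cap C=N(v)\cap C$. For a sparse tree $T$, this relation partitions the isolated vertices of $G^+[K(T)]$ into classes, which we call the \emph{bunches} of $T$.

\begin{lemma}\label{lem:sparse}
Let $T$ be a sparse tree with $b$ bunches and $p$ satellites, and suppose that $G^+[K(T)]$ has $m$ non-isolated vertices. Then $m+b\leq 2p+1$.
\end{lemma}
\begin{proof}
Let $P$ contain one vertex of $C$ from each satellite. By Lemma~\ref{lem:satellite}, two vertices of $K(T)$ that are separated by a vertex of $C\setminus V(T)$ are also separated by a vertex of $P$. Let $R$ contain one vertex from each nontrivial component of $G^+[K(T)]$.

Consider the $m$ non-isolated vertices, together with one vertex from each bunch. Two of them that lie in the same component, or in two different bunches, are separated by a vertex of $C\setminus V(T)$, and hence by $P$. All other pairs are separated by $R$. Lemma~\ref{lem:forest}(ii) gives $m+b\leq p+|R|+1$.

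Each nontrivial component contains a pair separated by a vertex of $P$. No $f\in P$ does this for two components $Q,Q'$, since $Q\cup Q'$ would then have four traces on $\{f,u\}$ for $u\in Q$. Hence $|R|\leq p$.
\end{proof}

\subsection{Graphs of bounded clique number}

It remains to control the sizes of the bunches, and here the choice of the code matters. Let $\tau(C)$ be the number of classes of $C$-twins in $C^+$. Call a minimum identifying code $C$ \emph{extremal} if it maximizes $\tau(C)$ and, subject to this, the number of edges of $G[C]$.

\begin{lemma}\label{lem:exchange}
Let $C$ be extremal, and consider two vertices of a bunch $Z$ that are not open twins in $G^+$. Then $y\in e_y$ for all $y\in Z\cap C$. Moreover, one can choose $x\neq o$ among these two vertices, and $z\in V(G)\setminus C$, so that:\\
(a) $z$ is adjacent to exactly one of $x$ and $x'$, for every $x'\in Z\setminus\{x\}$;\\
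(b) $z$ is adjacent to both or neither of any two $C$-twins in $C^+\setminus\{x\}$;\\
(c) $|I(z)\setminus\{x\}|<|I(x)|$.
\end{lemma}
\begin{proof}
We first find a vertex $v$ with $e_y=\{y,v\}$ for all $y\in Z\cap C$. If $o\in Z$, then $I(y)\ominus I(o)=\{y\}$, so $v=o$ works by Lemma~\ref{lem:forest}(i). Otherwise, distinct $y,y'\in Z$ satisfy $I(y)\ominus I(y')=\{y,y'\}$, so they are joined in $\Phi$ by a path with edges $e_y$ and $e_{y'}$. Its middle vertex $v$ is dominated by both or neither of $y,y'$, and Lemma~\ref{lem:structure}(ii) excludes the first option. Hence $e_y=\{y,v\}$ and $I(v)=N(y)\cap C$. The latter set is the same for all $y\in Z$, and so is $v$.

By Definition~\ref{def:forest}, every witness of such a vertex $y$ contains $y$. Since traces on $C$ are distinct, $\{y,v\}$ is the only witness of $y$.

Let $z$ be adjacent to exactly one of the two given vertices. They are $C$-twins, so $z\notin C^+$. The vertex $z$ separates them, and hence it separates one of them, say $x$, from $v$. Here $x\neq o$, because $v=o$ when $o\in Z$. As $\{x,v\}$ is the only witness of $x$, the set $C'=(C\setminus\{x\})\cup\{z\}$ is a minimum identifying code.

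The vertex $x$ has an open twin in $G^+[C^+]$. So deleting $x$ from this graph neither destroys a class of open twins nor merges two of them. Adding $z$ can only refine these classes. Thus $\tau(C')\geq\tau(C)$, with strict inequality if (b) fails. Since $C$ is extremal, (b) holds and $\tau(C')=\tau(C)$. Property (a) follows from (b) and the choice of $z$. Finally, $G[C']$ has no more edges than $G[C]$, which means that $|I(z)\setminus\{x\}|\leq|I(x)|-1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be an identifiable graph of order $n$ and clique number at most $\omega$, where $\omega\geq2$. Then
\[
\M(G)\leq n-\frac{\rho(G)}{2\omega}.
\]
In particular, $\M(G)\leq n-\frac{n}{2\omega}$ if $G$ is twin-free and has no isolated vertex.
\end{theorem}
\begin{proof}
Let $C$ be an extremal code. As long as some bunch has two unmarked vertices that are not open twins in $G^+$, apply Lemma~\ref{lem:exchange} to them, mark the resulting vertex $x$, and write $z_x$ for the vertex $z$. The code is not changed during this process. At the end, the unmarked vertices of each bunch form a nonempty set of pairwise open twins of $G^+$.

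We assign to each marked vertex either a void tree or a vertex of $C$, according to the position of $z_x$.

\begin{claim}\label{cl:void}
If $x$ is marked and $z_x$ is not in the tree of $x$, then the tree of $z_x$ is void. Distinct marked vertices give distinct void trees.
\end{claim}

Sparse trees are closed, so every vertex in the tree of $z_x$ has the same neighbours as $z_x$ in the bunch of $x$. By (a), each of these vertices is adjacent to exactly one of two $C$-twins, and so is not in $C^+$. The tree is therefore void.

Suppose that it also contains $z_y$ for a marked vertex $y\neq x$. Then $z_x$ and $z_y$ have the same neighbours in the bunch of $y$. So $z_x$ is adjacent to exactly one of $y$ and $y'$, where $y'$ is an unmarked vertex of that bunch. As $x\notin\{y,y'\}$, this contradicts (b) and proves Claim~\ref{cl:void}.

\begin{claim}\label{cl:label}
To the marked vertices $x$ for which $z_x$ is in the tree of $x$, one can assign distinct vertices $f_x\in C$ with the following property. The tree of $f_x$ is dense, is dominated by $f_x$, is not a satellite, and contains no clique of size $\omega$.
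\end{claim}

Let $T$ be the tree of $x$, let $Z$ be its bunch, and put $z=z_x$. By (a) and Lemma~\ref{lem:structure}(ii), $z$ has exactly one neighbour $y$ in $Z$. Either $y=x$, or $Z=\{x,y\}$ and $y$ is unmarked. Hence distinct vertices $x$ give distinct vertices $y$.

By (c), we have $|I(z)|\leq|I(x)|=|I(y)|$. Since $I(z)\neq I(y)$, we can choose $f=f_x\in I(y)\setminus I(z)$. Let $B_y$ be the component of $T-e_y$ formed by the vertices that $y$ dominates. It contains $y$ and $z$, and hence the edge $e_f$. By Lemma~\ref{lem:structure}(ii), the subtrees $B_y$ are disjoint for distinct $y$. So the vertices $f_x$ are distinct.

As $y\in I(z)$, the vertex $f$ is a neighbour of $y$. But $y$ is isolated in $G^+[K(T)]$, so $f$ lies in a tree $T'\neq T$. Both $e_f$ and $e_y$ belong to $T$, so both $f$ and $y$ dominate all of $T'$. In particular, $T'$ contains no clique of size $\omega$. It is neither void nor closed, so it is dense.

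By Lemma~\ref{lem:satellite}, $T'$ could only be a satellite of $T$, and then $f$ would separate two vertices of $K(T)$. However, $y$ is the only core vertex in $B_y$, and $B_y$ is attached to the rest of $T$ at $y$, because $y\in e_y$. So no path of $T$ between core vertices uses $e_f$. This proves Claim~\ref{cl:label}.

\medskip
Now put a token on each of the $|C|+1$ vertices of $C^+$, and apply the following rules in order.
\begin{enumerate}
\item In each bunch, discard the tokens of all unmarked vertices but one. The graph $G^+$ has $n+1$ vertices and $\rho(G)+1$ distinct open neighbourhoods, so at most $n-\rho(G)$ tokens are discarded.
\item Move the token of each marked vertex $x$ to its void tree (Claim~\ref{cl:void}) or to the vertex $f_x$ (Claim~\ref{cl:label}).
\item Each sparse tree passes at most two tokens to each of its satellites, and keeps at most one. This is possible by Lemma~\ref{lem:sparse}.
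\item Each dense tree with a core of size $2\omega$ passes one token to one of its satellites. This is possible by Lemma~\ref{lem:dense}.
\end{enumerate}

Each void or sparse tree ends with at most one token. We check that each dense tree $T$ ends with at most $2\omega-1$.

If $T$ is a satellite, it receives nothing by Rule~2. By Lemma~\ref{lem:satellite}, it ends with at most $(\omega-1)+2\leq2\omega-1$ tokens.

Suppose next that the set $D$ of vertices $f_x$ in $T$ is nonempty. Write $K(T)=Q_1\cup Q_2$, where $Q_1,Q_2$ are cliques. By Claim~\ref{cl:label}, $Q_1\cup D$ and $Q_2\cup D$ are cliques of size at most $\omega-1$. The number of tokens in $T$ is thus
\[
|K(T)|+|D|\leq|Q_1\cup D|+|Q_2\cup D|\leq2\omega-2.
\]

Any other dense tree receives nothing, and keeps at most $2\omega-1$ tokens by Rule~4.

There are $n-|C|$ trees besides the sparse tree containing $o$. Therefore
\[
|C|+1-\bigl(n-\rho(G)\bigr)\leq 1+(2\omega-1)(n-|C|),
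\]
that is, $\rho(G)\leq2\omega(n-|C|)$.
\end{proof}

The proof only uses that $C$ cannot be improved by deleting or exchanging a single vertex. So a code meeting the bound can be found in polynomial time by local search. The usual bounds on the clique number give the following consequences.

\begin{corollary}\label{cor:classes}
Let $G$ be a twin-free graph of order $n$ without isolated vertices. Then $\M(G)\leq\frac{7n}{8}$ if $G$ is planar, $\M(G)\leq\frac{5n}{6}$ if $G$ is outerplanar, and $\M(G)\leq\frac{2k+1}{2k+2}n$ if $G$ has treewidth at most $k$.
\end{corollary}

\subsection{Triangle-free graphs}

For $\omega=2$, Theorem~\ref{thm:main} gives the ratio $\frac34$, which is attained by $P_4$. We now find the correct ratio for connected graphs, by a different method.

A set $C$ \emph{guards} an edge $uv$ if some vertex of $C\setminus\{u,v\}$ is adjacent to $u$ or to $v$. The first lemma replaces the description of identifying codes in graphs of girth at least~$5$ used in~\cite{BFH15}. The second is well known; see~\cite{CM92}.

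\begin{lemma}\label{lem:guard}
In a triangle-free graph, a locating-dominating set that guards every edge is an identifying code.
\end{lemma}
\begin{proof}
A vertex guarding an edge separates its ends, as there is no triangle. Two non-adjacent vertices are separated by either of them that lies in the set. All remaining pairs lie outside the set.
\end{proof}

\begin{lemma}\label{lem:hit}
Any $q$ subsets of a finite set $X$, each of size at least~$2$, are all met by some set of size at most $(|X|+q)/3$.
\end{lemma}
\begin{proof}
If an element lies in two of the subsets, select it, delete it and the subsets containing it, and use induction. Otherwise $|X|\geq2q$, and one element from each subset suffices.
\end{proof}

\begin{theorem}\label{thm:tf}
Let $G\neq C_7$ be a connected twin-free triangle-free graph of order $n\geq5$. Then $\M(G)\leq\frac{2n}{3}$.
\end{theorem}
\begin{proof}
For $S\subseteq V(G)$, partition the vertices outside $S$ that have a neighbour in $S$ according to their traces on $S$. We call the parts the \emph{classes} of $S$, and write $k(S)$ for their number.

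\vspace{0.3cm}\noindent\textit{Step 1: Choosing an initial set.}
A \emph{tail} is a path $r-m-\ell$ in which $m$ has degree~$2$ and $\ell$ has degree~$1$ in $G$. These vertices are its \emph{root}, \emph{middle} and \emph{tip}. Since $G$ is connected and $n\geq5$, two tails are disjoint unless they have the same root, and then they share nothing else. Let $S_0$ be the set of roots and middles, and let $L$ be the set of tips.

Call a root $r$ \emph{critical} if some vertex $x_r\notin S_0$ has trace $\{r\}$ on $S_0$. For each critical root, fix $x_r$ and a middle $m$ adjacent to $r$, and put
\[
A_r=\begin{cases}N(r)\setminus\{m\}&\text{if $r$ has degree at least $3$,}\\ N[x_r]\setminus\{r\}&\text{if $r$ has degree $2$.}\end{cases}
\]
Then $A_r\cap L=\emptyset$, and $|A_r|\geq2$ because $G\neq P_4$. Let $a(S)$ be the number of critical roots $r$ with $A_r\cap S=\emptyset$.

A set $S$ with $S_0\subseteq S\subseteq V(G)\setminus L$ is \emph{admissible} if it guards every edge with an end in $S$, except possibly root--middle edges, and
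\begin{equation}\label{eq:adm}
|S|+a(S)\leq k(S)+|L|.
\end{equation}
The set $S_0$, which may be empty, is admissible. Indeed, the guarding condition is clear, $|S_0|\leq2|L|$, and the tips and the vertices $x_r$ lie in distinct classes. Note also that the guarding condition is preserved when we add to $S$ a vertex with a neighbour in $S$.

Fix a maximal admissible set $S$. Each tip forms a class by itself. Let $F$ be the set of the other vertices that form singleton classes. Let $Y$ be the union of the remaining classes, and let $k_Y$ be their number. Let $U$ be the set of vertices not dominated by $S$. Then $S,L,F,Y,U$ partition $V(G)$, and~\eqref{eq:adm} reads
\begin{equation}\label{eq:S}
|S|+a(S)\leq 2|L|+|F|+k_Y.
\end{equation}

\begin{claim}\label{cl:F}
All edges leaving $U$ end in $F$. Any two vertices in the same class are separated by a vertex of $F$. Every set $A_r$ disjoint from $S$ is contained in $F$.
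\end{claim}

Adding a vertex $y\in Y$ to $S$ destroys no class. By maximality it creates none, so $y$ has no neighbour in $U$ and does not separate two other vertices of one class. This gives the first assertion and, since $G$ is twin-free, the second.

Let $A_r\cap S=\emptyset$. If $A_r$ meets $Y$, add a vertex of $A_r\cap Y$ to $S$. If $A_r$ meets $U$, then $r$ has degree~$2$ and $x_r$ has a neighbour in $U$; add $x_r$, which destroys at most one class and creates at least one. In either case $a(S)$ decreases and $k(S)$ does not, contrary to maximality. This proves Claim~\ref{cl:F}.

\medskip
A \emph{double broom} is a path $x_0-\ldots-x_{t-1}$ with $t\geq4$, together with any number of \emph{extra} leaves attached to $x_1$ and $x_{t-2}$.

\begin{claim}\label{cl:comp}
Every component $Q$ of $G[U]$ is a single vertex, a complete bipartite graph, a cycle, a double broom, or a graph $K_{2,t}$ with $t\geq2$ and with leaves attached to one side of size~$2$.
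\end{claim}

In this argument, degrees and neighbourhoods are taken in $Q$. Let $b$ have degree at least~$3$. Suppose that two non-leaf neighbours $a,c$ of $b$ have different neighbourhoods. Adding $a,b,c$ to $S$ preserves the guarding condition and destroys no class. It creates three classes in $U$: one from the other neighbours of $b$, and at least two from the other neighbours of $a$ and $c$. This contradicts maximality. So all non-leaf neighbours of $b$ have the same neighbourhood.

Suppose that some such $b$ has a set $A$ of at least two non-leaf neighbours, and let $B$ be their common neighbourhood. By the previous paragraph, every neighbour of a vertex of $B$ is a leaf or lies in $A$. Thus $Q$ is the complete bipartite graph on $A$ and $B$, possibly with leaves attached to $B$. If there is a leaf, the vertices of $B$ do not all have the same neighbourhood. The vertices of $A$ then have degree~$2$, that is, $|B|=2$.

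Otherwise, every vertex with at least two non-leaf neighbours has degree~$2$. Then $Q$ is a single vertex, a star, a cycle or a double broom. This proves Claim~\ref{cl:comp}.

\vspace{0.3cm}\noindent\textit{Step 2: Selecting vertices of $U$.}
Write $N_F(v)=N(v)\cap F$. As $G$ is twin-free, vertices of $U$ with the same neighbourhood in $G[U]$ have distinct sets $N_F$. Isolated vertices of $G[U]$ have nonempty sets $N_F$.

In each component $Q$ of $G[U]$ we choose a set $C_Q$. The vertices of $Q$ that it does not dominate are called \emph{loose}. The other vertices of $V(Q)\setminus C_Q$ are grouped by their traces on $C_Q$ into \emph{cells}, whose number is $k_Q$. Some components also \emph{request} one vertex of $F$.
\begin{itemize}
\item For a single vertex, take $C_Q=\emptyset$.
\item For a single edge $uv$, the set $C_Q$ consists of one end, to be chosen in Step~3. Put $A_Q=N_F(u)\cup N_F(v)$. Then $|A_Q|\geq2$, since $G$ is connected and triangle-free and $U$ contains no middle.
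\item Treat the stars with at least two leaves one at a time, after the single vertices. If some leaf $\ell$ has $N_F(\ell)=N_F(v)$ for a vertex $v$ that is already loose, take $\ell$ and the centre. Otherwise take two leaves, including the leaf with empty set $N_F$ if there is one. In both cases $k_Q=1$.
\item For a complete bipartite graph with both sides of size at least~$2$, some vertex has a neighbour $f\in F$. Take this vertex and one from the other side, and request $f$. Here $k_Q=2$.
\item For $K_{2,t}$ with at least one attached leaf, take the side of size~$2$ that carries the leaves and one vertex of the other side. Here $k_Q\geq2$.
\item For a cycle $x_0\ldots x_{t-1}$ with $t=5$, take $x_0,x_1,x_2$, so that $k_Q=2$. For $t\geq6$, take all vertices of even index, and also $x_1$ if $t\geq9$ is odd. Then $k_Q=t-|C_Q|$. If $t=7$, then $Q\neq G$, so we may assume that $x_0$ has a neighbour in $F$, which we request.
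\item For a double broom with $t=4$ and no extra leaves, we have $Q\neq G$. So we may assume that $x_0$ or $x_1$ has a neighbour in $F$, which we request, and we take $x_1,x_3$. If $t=4$ and there is an extra leaf, say at $x_1$, take $x_0,x_1,x_2$. If $t\in\{5,6\}$, take $x_1,\ldots,x_{t-2}$. In these cases $k_Q=2$.
\item For a double broom with $t\geq7$, take all $x_i$ with $i$ even, each vertex that carries an extra leaf, and also $x_{t-3}$ if $t$ is even. For odd $t$ we get $|C_Q|\leq\frac{t+5}{2}$ and $k_Q=\frac{t-1}{2}$. For even $t$ we get $|C_Q|\leq\frac t2+2$ and $k_Q=\frac t2-1$.
\end{itemize}

In every case, the vertices of a cell have the same neighbourhood in $Q$, and hence distinct sets $N_F$. By the rule for stars, the loose vertices of all the components have distinct nonempty sets $N_F$.

We always have $|C_Q|\leq2k_Q$. Moreover, $|C_Q|=2k_Q-1$ for a single edge, and $|C_Q|=2k_Q-2$ for a component that makes a request. Let $C_U=\bigcup C_Q$ and $k_U=\sum k_Q$. If there are $q$ single edges and $\mu$ requests, then
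\begin{equation}\label{eq:U}
|C_U|+q+2\mu\leq2k_U.
\end{equation}

Finally, $C_Q$ guards all edges of $Q$, with three exceptions. The first is a single edge. The second is one edge in each component that makes a request, and this edge is guarded by the requested vertex. The third is the edge from the centre of a star to its selected leaf $\ell$, when $N_F(\ell)=N_F(v)$ for a loose vertex $v$. This edge is guarded by any vertex of $F$ that dominates $v$.

\vspace{0.3cm}\noindent\textit{Step 3: Selecting vertices of $F$.}
Consider the following disjoint sets: the classes contained in $Y$, the cells, and the set of all loose vertices together with a new isolated vertex $o$. Any two vertices in the same set are separated by a vertex of $F$. Select such vertices one at a time, each splitting a part of the current partition, until all these pairs are separated. This takes at most
\[
d=(|Y|-k_Y)+(|U|-|C_U|-k_U)
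\]
vertices. Adding the requested vertices, we obtain a set $F_1\subseteq F$ with $|F_1|\leq d+\mu$ that dominates every loose vertex.

The $q$ sets $A_Q$ and the $a(S)$ sets $A_r$ disjoint from $S$ are subsets of $F$ of size at least~$2$. Apply Lemma~\ref{lem:hit} in $F\setminus F_1$ to those that miss $F_1$. We obtain a set $F^*$ with $F_1\subseteq F^*\subseteq F$ that meets all of them, and
\[
3|F^*|\leq 3|F_1|+|F\setminus F_1|+q+a(S)\leq|F|+2d+2\mu+q+a(S).
\]
For each single edge $Q$, let $C_Q$ consist of an end with a neighbour in $F^*$. Put $C=S\cup C_U\cup F^*$. By~\eqref{eq:S} and~\eqref{eq:U},
\[
3|C|-2n\leq\bigl(|S|+a(S)-2|L|-|F|-2k_Y\bigr)+\bigl(|C_U|+q+2\mu-2k_U\bigr)\leq0.
\]

The set $C$ is locating-dominating. Indeed, it is dominating, the set $S\cup C_U$ distinguishes the classes, the cells and the set of loose vertices from each other, and $F_1$ separates the pairs inside each of them. Moreover, $C$ guards every edge except possibly root--middle edges. For edges with an end in $S$, this follows from admissibility. Any other edge with an end outside $U$ is guarded by a neighbour of that end in $S$. The edges inside $U$ are guarded by Step~2 and the choice of $F^*$.

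\vspace{0.3cm}\noindent\textit{Step 4: Repairing the tails.}
Let $r-m-\ell$ be a tail whose edge $rm$ is not guarded, so that $m$ is the only neighbour of $r$ in $C$. Every other neighbour $x$ of $r$ has a neighbour in $C\setminus\{r\}$. This holds by definition if $r$ is not critical, and otherwise it holds because $C$ meets $A_r$. This neighbour is not a middle, since $x$ is neither a root nor a tip.

In all such tails, replace $m$ by $\ell$ in $C$; a shift of this kind is also used in~\cite{FL22}. Now $m$ is the only vertex outside the set that is adjacent to $\ell$, and the other vertices outside the set keep their traces. So the set remains locating-dominating. The edge $rm$ is guarded by $\ell$. The only edges that $m$ guarded are the edges $rx$ above, and they are still guarded. By Lemma~\ref{lem:guard}, we have an identifying code of size at most $\frac{2n}{3}$.
\end{proof}

Graphs of girth at least~$5$ and minimum degree at least~$2$ are twin-free, and $\M(C_7)=5$. So Theorem~\ref{thm:tf}, applied to each component, implies the bound $\frac{5n}{7}$ of~\cite{BFH15}.

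\section{Constructions}\label{sec:cons}

We now show that the upper bounds are tight. For $k\geq2$, let $H_k$ be the graph on $x_1,\ldots,x_{2k}$ in which $x_i$ and $x_j$ are adjacent when $0<|i-j|<k$. These powers of paths are among the extremal graphs of~\cite{FGKNPV11}. We recall the properties that we need.

\begin{lemma}\label{lem:H}
The graph $H_k$ is twin-free and has clique number $k$. Any set that separates all pairs of its vertices has size at least $2k-1$.
\end{lemma}
\begin{proof}
The maximal cliques consist of $k$ consecutive vertices, and the closed neighbourhoods are distinct intervals. Let $x_i,x_j$ be non-adjacent, with $i<j$. A third vertex adjacent to exactly one of them is $x_{i-1}$ if $i>1$, $x_{j+1}$ if $j<2k$, and $x_2$ otherwise.

The set $N[x_i]\ominus N[x_{i+1}]$ equals $\{x_{i+k}\}$ for $i<k$, $\{x_1,x_{2k}\}$ for $i=k$, and $\{x_{i-k+1}\}$ for $i>k$. A separating set must meet each of these $2k-1$ disjoint sets.
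\end{proof}

\begin{proposition}\label{prop:tight}
For every $\omega\geq2$ and every positive multiple $n$ of $2\omega$, some twin-free graph $G$ of order $n$ and clique number $\omega$ without isolated vertices has $\M(G)=n-\frac{n}{2\omega}$. All three bounds of Corollary~\ref{cor:classes} are tight.
\end{proposition}
\begin{proof}
Take disjoint copies of $H_\omega$, and apply Lemma~\ref{lem:H} and Theorem~\ref{thm:main}. The square of a path is outerplanar, its cube is planar, and its $k$-th power has treewidth at most $k$. So $H_3$, $H_4$ and $H_{k+1}$ give the last assertion.
\end{proof}

Restricting to large connected graphs cannot lower the constant $2\omega$ by more than~$2$.

\begin{proposition}\label{prop:conn}
For every $\omega\geq3$, infinitely many connected twin-free graphs $G$ of clique number $\omega$ satisfy $\M(G)\geq\frac{2\omega-3}{2\omega-2}(n-1)$. For $\omega=4$ they can be chosen planar.
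\end{proposition}
\begin{proof}
Join a new vertex to all vertices of $q\geq2$ disjoint copies of $H_{\omega-1}$. The resulting graph is twin-free, has clique number $\omega$, and has order $(2\omega-2)q+1$. Two vertices of one copy can only be separated from within that copy. By Lemma~\ref{lem:H}, an identifying code has at least $(2\omega-3)q$ vertices. For $\omega=4$ the copies are outerplanar, so the graph is planar.
\end{proof}

Theorem~\ref{thm:tf} is tight for the $2$-coronas considered in~\cite{FL22}. Make each vertex of a connected triangle-free graph of order at least~$2$ the root of one new tail $r-m-\ell$. An identifying code must contain $r$ to separate $m$ from $\ell$, and one of $m,\ell$ to dominate $\ell$. It therefore has at least $\frac{2n}{3}$ vertices.

\section{Conclusion}\label{sec:conclu}

For graphs of bounded clique number, the number of vertices that an identifying code can omit is determined, up to a constant factor, by the number of distinct neighbourhoods. For twin-free graphs without isolated vertices, the largest ratio $\M(G)/n$ is exactly $1-\frac1{2\omega}$.

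For large connected graphs, we have determined the ratio only when $\omega=2$. For $\omega\geq3$ its limit superior lies between $1-\frac1{2\omega-2}$ and $1-\frac1{2\omega}$, and we do not know its value. One may also ask whether the term $\frac n\omega$ in the twin-free bound can be replaced by the minimum number of cliques that cover $V(G)$.

Our arguments make no use of the minimum degree. In particular, they leave open the question from~\cite{BFH15} of whether $\M(G)\leq\frac n2$ for girth at least~$5$ and minimum degree at least~$3$.

\begin{thebibliography}{99}

\bibitem{BFH15} C. Balbuena, F. Foucaud and A. Hansberg. Locating-dominating sets and identifying codes in graphs of girth at least 5. \emph{Electron. J. Combin.} 22(2):P2.15, 2015.

\bibitem{B72} J. A. Bondy. Induced subsets. \emph{J. Combin. Theory Ser. B} 12:201--202, 1972.

\bibitem{CFHL26} D. Chakraborty, F. Foucaud, M. A. Henning and T. Lehtil\"a. Identifying codes in triangle-free graphs of bounded maximum degree. \emph{J. Graph Theory}, 2026. doi:10.1002/jgt.70025.

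\bibitem{CM92} V. Chv\'atal and C. McDiarmid. Small transversals in hypergraphs. \emph{Combinatorica} 12:19--26, 1992.

\bibitem{FGKNPV11} F. Foucaud, E. Guerrini, M. Kov\v{s}e, R. Naserasr, A. Parreau and P. Valicov. Extremal graphs for the identifying code problem. \emph{European J. Combin.} 32:628--638, 2011.

\bibitem{FH16} F. Foucaud and M. A. Henning. Locating-total dominating sets in twin-free graphs: a conjecture. \emph{Electron. J. Combin.} 23(3):P3.9, 2016.

\bibitem{FHLS16} F. Foucaud, M. A. Henning, C. L\"owenstein and T. Sasse. Locating-dominating sets in twin-free graphs. \emph{Discrete Appl. Math.} 200:52--58, 2016.

\bibitem{FKKR12} F. Foucaud, R. Klasing, A. Kosowski and A. Raspaud. On the size of identifying codes in triangle-free graphs. \emph{Discrete Appl. Math.} 160:1532--1546, 2012.

\bibitem{FL22} F. Foucaud and T. Lehtil\"a. Revisiting and improving upper bounds for identifying codes. \emph{SIAM J. Discrete Math.} 36:2619--2634, 2022.

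\bibitem{FP12} F. Foucaud and G. Perarnau. Bounds for identifying codes in terms of degree parameters. \emph{Electron. J. Combin.} 19(1):P32, 2012.

\bibitem{GGM14} D. Garijo, A. Gonz\'alez and A. M\'arquez. The difference between the metric dimension and the determining number of a graph. \emph{Appl. Math. Comput.} 249:487--501, 2014.

\bibitem{GM07} S. Gravier and J. Moncel. On graphs having a $V\setminus\{x\}$ set as an identifying code. \emph{Discrete Math.} 307:432--434, 2007.

\bibitem{JLM26} V. Junnila, T. Laihonen and H. Miikonen. On the vertices that belong to all minimum identifying codes. arXiv:2609.09851, 2026.

\bibitem{KCL98} M. G. Karpovsky, K. Chakrabarty and L. B. Levitin. On a new class of codes for identifying vertices in graphs. \emph{IEEE Trans. Inform. Theory} 44:599--611, 1998.

\bibitem{S88} P. J. Slater. Dominating and reference sets in a graph. \emph{J. Math. Phys. Sci.} 22:445--455, 1988.

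\end{thebibliography}

\end{document}
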